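\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\makeatletter
\def\ps@pprintTitle{%
   \let\@oddhead\@empty
   \let\@evenhead\@empty
   \def\@oddfoot{\reset@font\hfil}%
   \def\@evenfoot{\reset@font\hfil}%
}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\interior}{\mathrm{int}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{frontmatter}

\title{A counting proof of the topological consequences of null-geodesic refocusing}
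\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,g)$ be a globally hyperbolic spacetime of dimension at least $3$, and suppose that countably many observers together see every light ray from a point $p$ within a uniformly bounded time. A theorem of Bauermeister states that $X$ then has compact Cauchy surfaces and finite fundamental group. We give a short, elementary proof. Each observer accounts for at most one point of the boundary of $J^+(p)$ in a late Cauchy surface, and a countable set cannot separate that surface. No conjugate points, cut loci or Baire category arguments are involved. We also shorten the proof that analytic observer-refocusing spacetimes are strongly refocusing. We end with an example showing that the time bound cannot be dropped, even for a single observer, and that a bound $T$ on the affine parameter is only sufficient if the light rays exist up to parameter $T$.
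\end{abstract}

\end{frontmatter}

\section{Introduction}

Manifolds are smooth, connected and have no boundary, and a spacetime is a time-oriented Lorentzian manifold. Geodesics are maximal, and $\alpha_v$ is the geodesic with initial velocity $v$. A timelike curve, also called an \textit{observer}, is smooth, future-directed and defined on an interval. Piecewise smooth observers give nothing new in a countable family, since they can be cut into smooth pieces. We write $I^+(p)$ and $J^+(p)$ for the chronological and the causal future of $p$.

\begin{defin}[light ray, lightsphere]
A \textit{light ray from $p$} is the part $t\geq 0$ of a geodesic $\alpha_v$, where $v\in T_pX$ is future-pointing and null. A \textit{lightsphere} at $p$ is a smooth submanifold $L$ of the future null cone in $T_pX$ which projects homeomorphically onto the sphere of future null directions. In particular, $L$ is compact.
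\end{defin}

\begin{defin}[observer-refocusing and strongly refocusing spacetimes]
A spacetime is \textit{observer-refocusing} with respect to a point $p$ and a timelike curve $\gamma$ if each light ray from $p$ meets $\gamma$ at a positive parameter. It is \textit{strongly refocusing} if there are points $p\neq q$ such that $q$ lies on every null-geodesic through $p$.
\end{defin}

\begin{defin}[$Z^{(x,y)}$ and $Y^{(x,y)}_l$ manifolds]
A complete Riemannian manifold $(M,h)$ with points $x,y$ is a \textit{$Z^{(x,y)}$ manifold} if each unit-speed geodesic from $x$ visits $y$ at some positive time. If all of them are at $y$ at the same time $l>0$, it is a \textit{$Y^{(x,y)}_l$ manifold}. For $x=y$ one writes $Z^x$ and $Y^x_l$.
\end{defin}

\begin{defin}[Cauchy surface, Cauchy temporal function]
A \textit{Cauchy surface} is a smooth spacelike hypersurface which every inextendible causal curve meets exactly once. A \textit{Cauchy temporal function} is a smooth surjection $\T:X\to\R$ with past-pointing timelike gradient whose level sets are Cauchy surfaces. It increases strictly along future-directed causal curves.
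\end{defin}

The Riemannian notions are special cases of the Lorentzian ones. If $(M,h)$ is complete, then $(M\times\R,\,h-dt^2)$ is a spacetime with Cauchy surface $M\times\{0\}$. Its light rays from $(x,0)$ are the curves $t\mapsto(\beta(t),t)$, where $\beta$ is a unit-speed geodesic from $x$. Thus $\beta$ visits $y$ exactly when the light ray meets the observer $t\mapsto(y,t)$.

The proof of the main theorem uses the following four textbook facts.

\begin{itemize}
\item[(F1)] A spacetime $X$ is globally hyperbolic if and only if it has a Cauchy surface $S$. In that case it has a Cauchy temporal function, all Cauchy surfaces are diffeomorphic, and $X\cong S\times\R$ \cite{Geroch1970,BernalSanchez2003,BernalSanchez2005}. In particular, $S$ is connected.
\item[(F2)] The set $I^+(p)$ is open. If $S$ is a Cauchy surface, then $J^+(p)\cap S$ is compact \cite[Corollary A.5.4]{BGP}.
\item[(F3)] A piecewise smooth future-directed causal curve from $p$ to a point outside $I^+(p)$ is, up to reparametrization, an unbroken null-geodesic \cite[Proposition 10.46]{ONeill}.
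\item[(F4)] In a connected manifold of dimension at least $2$, the complement of a countable set is dense and connected.
\end{itemize}

For (F4), note that two points of a coordinate ball are joined by uncountably many arcs which share only their endpoints. If the two points avoid the countable set, so does one of the arcs. A chain of balls gives the general case.

\section{Main Results}

The first result is the main theorem of \cite{Bauermeister2025}. What is new is its proof, which is given in full under Theorem~\ref{thm:main}.

\begin{result}[Theorem~\ref{thm:main}; {\cite[Theorem 4.10]{Bauermeister2025}}]\label{res:main}
Suppose that $(X,g)$ is globally hyperbolic with $\dim X\geq3$, that $L$ is a lightsphere at $p$, and that $\{\gamma_i\}_{i\in I}$ are countably many timelike curves. Suppose that for some $T>0$ each of the segments $\alpha_v|_{(0,T]}$, $v\in L$, is defined and meets one of the $\gamma_i$. Then the Cauchy surfaces of $X$ are compact and $\pi_1(X)$ is finite.
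\end{result}

The consequences for a compact observer and for $Z^{(x,y)}$ manifolds follow in Corollaries~\ref{cor:observer} and \ref{cor:Z}. We also reprove the other principal theorem of \cite{Bauermeister2025}.

\begin{result}[Theorem~\ref{thm:analytic}; {\cite[Theorem 5.5]{Bauermeister2025}}]\label{res:analytic}
In dimension at least $3$, an analytic globally hyperbolic spacetime which is observer-refocusing is strongly refocusing.
\end{result}

The requirement that $\alpha_v$ be defined up to parameter $T$ is implicit in \cite[Theorem 4.10]{Bauermeister2025}. The proof there is carried out for null-geodesically complete spacetimes, and the requirement is written out in Lemmas 4.5 and 4.7 of that paper. Our last result shows that the theorem is false without it, so that Result~\ref{res:main} loses no generality.

\begin{result}[Theorem~\ref{thm:example}]\label{res:example}
There is a globally hyperbolic observer-refocusing spacetime with Cauchy surface $\R^2$. It can be chosen, with incomplete light rays, so that all light rays meet the observer at uniformly bounded affine parameter.
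\end{result}

The proof of Result~\ref{res:main} is independent of the other two results.

\section{Related results about $Y^x_l$ manifolds and refocusing spacetimes}

The subject goes back to Bott \cite{Bott1954} and Samelson \cite{Samelson1963}; see \cite[Chapter 7]{Besse}. The model for Result~\ref{res:main} is the following theorem from \cite{BerardBergery1977}.

\begin{thm}[B\'erard-Bergery]
A $Y^x_l$ manifold of dimension at least $2$ is compact, its fundamental group is finite, and its rational cohomology ring has a single generator.
\end{thm}

For spacetimes that are refocusing in the sense of Low, compactness of the Cauchy surfaces is due to Low \cite{Low2006}. Chernov and Rudyak \cite{ChernovRudyak2008} obtained finiteness of the fundamental group by passing to the universal cover. Bauermeister \cite{Bauermeister2026} recently showed that such spacetimes need not be strongly refocusing.

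Observer-refocusing was introduced in \cite{Bauermeister2025}, which contains the only earlier proof of Result~\ref{res:main} that we know of. That proof first makes the metric null-geodesically complete, using a theorem of Clarke \cite{Clarke1971}. The Baire category theorem and a transversality argument then produce conjugate points along a dense set of light rays, which therefore enter $I^+(p)$. Closedness of the null cut locus \cite{BeemEhrlich1979} extends this to all light rays. Finally, a finite covering argument gives a Cauchy surface $S$ in which $J^+(p)\cap S$ has empty boundary.

Our observation is that one never needs to show that all light rays enter $I^+(p)$. It suffices that the boundary of $J^+(p)\cap S$ is \textit{countable}, and this follows directly from (F3). We keep two ideas from the earlier work. One is the concluding connectedness argument, which appears in \cite[Lemma 4.2]{Bauermeister2025} and is familiar from Penrose's singularity theorem \cite{Penrose1965a}. The other is the passage to the universal cover.

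For Result~\ref{res:analytic} we follow the outline of \cite{Bauermeister2025}, namely Baire category, the Gauss lemma and analytic continuation. The simplification is that the implicit function theorem replaces both the structure theory of the null conjugate locus \cite{Rosquist1983} and the existence of analytic temporal functions \cite{Sanchez2022}. A close Riemannian predecessor is the study by Sogge and Zelditch \cite{SoggeZelditch2002} of compact analytic manifolds on which the loop directions at a point have positive measure.

Result~\ref{res:example} is modelled on Penrose's plane waves \cite{Penrose1965b}, which focus all but one of the light rays from a point but are not globally hyperbolic. See \cite{FloresSanchez2006} for the causality of such metrics. The approximation by shears in Lemma~\ref{lem:inverse} is a known technique; compare \cite{BergerTuraev,KPS}.

\section{Observer-Refocusing Spacetimes}

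We allow the time bound to be expressed either by the affine parameter or by a Cauchy surface. The second form is conformally invariant, and is suggested in \cite[Remark 4.9]{Bauermeister2025}.

\begin{thm}\label{thm:main}
Let $(X,g)$ be globally hyperbolic with $\dim X\geq3$, let $p\in X$, and let $\{\gamma_i\}_{i\in I}$ be countably many timelike curves. Assume one of the following.
\begin{itemize}
\item[(a)] There are a lightsphere $L$ at $p$ and a number $T>0$ such that each segment $\alpha_v|_{(0,T]}$, $v\in L$, is defined and meets some $\gamma_i$.
\item[(b)] There is a Cauchy surface $S$ with $p\in I^-(S)$ such that each light ray from $p$ meets some $\gamma_i$ strictly after $p$ and strictly before reaching $S$.
\end{itemize}
Then the Cauchy surfaces of $X$ are compact and $\pi_1(X)$ is finite.
\end{thm}

\begin{proof}
Under (a), a Cauchy temporal function $\T$ is bounded on the compact set $\{\alpha_v(t)\mid v\in L,\ 0\leq t\leq T\}$, so a sufficiently high level set of $\T$ satisfies (b). We therefore assume (b), and put
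$$B=S\cap\big(J^+(p)\setminus I^+(p)\big).$$

\medskip
\noindent\textit{The set $B$ is countable.} By (F3), each $q\in B$ lies on a light ray $\alpha$ from $p$. By (b), $\alpha$ meets some $\gamma_i$ at a point $r$ strictly between $p$ and $q$. Choose such $\alpha$, $i$ and $r$ for each $q$. We claim that $q\mapsto i$ is injective. Suppose that $q'\in B$ has the same index $i$, with light ray $\alpha'$ and meeting point $r'$. By symmetry we may assume that $r$ comes no later than $r'$ on $\gamma_i$. Then
$$p\ \xrightarrow{\ \alpha\ }\ r\ \xrightarrow{\ \gamma_i\ }\ r'\ \xrightarrow{\ \alpha'\ }\ q'$$
is a causal curve from $p$ to $q'\notin I^+(p)$, so by (F3) it is an unbroken null-geodesic. It begins along $\alpha$, so it is a segment of $\alpha$. Since $\alpha$ meets $S$ only once, $q'=q$.

\medskip
\noindent\textit{The surface $S$ is compact.} As $\dim S\geq2$, (F4) shows that $S\setminus B$ is connected and dense in $S$. Its subset
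$$S\cap I^+(p)=(S\setminus B)\cap J^+(p)$$
is non-empty, and by (F2) it is both open and closed in $S\setminus B$. Hence the compact set $S\cap J^+(p)$ contains the dense set $S\setminus B$, and so it equals $S$.

\medskip
\noindent\textit{The group $\pi_1(X)$ is finite.} Give the universal cover $\rho:\tilde X\to X$ the lifted metric and time-orientation. Inextendible causal curves project to inextendible causal curves, so $\tilde S=\rho^{-1}(S)$ is a Cauchy surface of $\tilde X$. Since $\pi_1(X)$ is countable, the $\gamma_i$ have countably many lifts. These lifts satisfy (b) together with $\tilde S$ and any point of $\rho^{-1}(p)$. By what we have just proved, $\tilde S$ is compact. The fiber of $\rho$ over a point of $S$ is closed and discrete in $\tilde S$, hence finite, and its cardinality is that of $\pi_1(X)$.
\end{proof}

\begin{cor}\label{cor:observer}
If a globally hyperbolic spacetime of dimension at least $3$ is observer-refocusing with respect to a timelike curve with compact domain, then its Cauchy surfaces are compact and its fundamental group is finite.
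\end{cor}

\begin{proof}
A Cauchy temporal function is bounded on the curve, so (b) holds for a sufficiently high level set.
\end{proof}

\begin{cor}\label{cor:Z}
Let $M$ be a $Z^{(x,y)}$ manifold with $\dim M\geq2$. If there is $T>0$ such that every unit-speed geodesic from $x$ visits $y$ during $(0,T]$, then $M$ is compact and $\pi_1(M)$ is finite.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:observer} to $M\times\R$, the point $(x,0)$ and the observer $t\mapsto(y,t)$, $0\leq t\leq T$.
\end{proof}

The appendix gives the same argument in purely Riemannian terms.

\section{The Analytic Case}

For a lightsphere $L$ at $p$, write $E(v,t)=\alpha_v(t)=\exp_p(tv)$. This map is defined on an open subset of $L\times(0,\infty)$. The first step does not use analyticity.

\begin{prop}\label{prop:open}
Suppose that every light ray from $p$ meets one of countably many timelike curves $\gamma_i$ at a positive parameter. Then there are a point $q$ on one of these curves and a non-empty open set $V\subseteq L$ such that every $\alpha_v$, $v\in V$, passes through $q$ at a positive parameter.
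\end{prop}

\begin{proof}
After subdividing, we may assume that each $\gamma_i$ is a compact embedded arc. Suppose that $E(v_0,t_0)\in\im(\gamma_i)$. The null vector $\alpha_{v_0}'(t_0)$ is not tangent to $\gamma_i$. So near $E(v_0,t_0)$ there is a smooth function $\phi$ which vanishes on $\gamma_i$ and satisfies $d\phi(\alpha_{v_0}'(t_0))\neq0$. By the implicit function theorem, the zero set of $\phi\circ E$ near $(v_0,t_0)$ is a smooth graph $t=f(v)$.

By second countability, each $E^{-1}(\im(\gamma_i))$ is thus covered by countably many graphs of smooth functions $f:U\to(0,\infty)$, with $U\subseteq L$ open. Each of the corresponding sets $\{v\in U\mid E(v,f(v))\in\im(\gamma_i)\}$ is closed in its $U$, and together they cover $L$. By the Baire category theorem, one of them contains a non-empty connected open set $V$.

Consider $\psi(v)=\exp_p(f(v)v)$ on $V$. The map $v\mapsto f(v)v$ takes values in the null cone, so its derivatives at $v$ are orthogonal to $v$. By the Gauss lemma, the image of $d\psi_v$ is orthogonal to the null vector $\alpha_v'(f(v))$. This image is also tangent to $\gamma_i$. No timelike vector is orthogonal to a null vector, so $d\psi=0$ and $\psi$ is constant.
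\end{proof}

\begin{thm}\label{thm:analytic}
Let $(X,g)$ be analytic and globally hyperbolic with $\dim X\geq3$. If every light ray from $p$ meets one of countably many timelike curves at a positive parameter, then all light rays from $p$ pass through a single point $q\neq p$ on one of these curves. In particular, $(X,g)$ is strongly refocusing.
\end{thm}

\begin{proof}
Take for $L$ the intersection of the future null cone with a spacelike affine hyperplane. Then $L$ is a connected analytic sphere and $E$ is analytic. Let $q$ be given by Proposition~\ref{prop:open} and let $\T$ be a smooth Cauchy temporal function, so that $\T(q)>\T(p)$. Each $\alpha_v$ crosses the level set of $\T$ through $q$ transversally at a unique parameter $s(v)>0$, which is continuous in $v$. Hence
$$A=\{v\in L\mid \alpha_v\text{ passes through }q\}=\{v\in L\mid E(v,s(v))=q\}$$
is closed, and it has non-empty interior. It suffices to show that $\interior(A)$ is closed.

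Let $v_0\in\overline{\interior(A)}\subseteq A$. Choose an analytic function $\phi$ near $q$ with $\phi(q)=0$ and $d\phi(\alpha_{v_0}'(s(v_0)))\neq0$. Near $(v_0,s(v_0))$, the zero set of $\phi\circ E$ is the graph of an analytic function $f$ on a connected open neighborhood $U$ of $v_0$. Since $s$ is continuous, $f(v)=s(v)$ for all $v\in A$ close to $v_0$. So the analytic map $v\mapsto E(v,f(v))$ equals $q$ on a non-empty open subset of $U$, and therefore on all of $U$. Thus $U\subseteq A$ and $v_0\in\interior(A)$.
\end{proof}

\begin{cor}
An analytic $Z^{(x,y)}$ manifold of dimension at least $2$ is a $Y^{(x,y)}_l$ manifold for some $l>0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:analytic} to $M\times\R$, the point $(x,0)$ and the observer $t\mapsto(y,t)$. The resulting point has the form $q=(y,l)$ with $l>0$.
\end{proof}

\section{The Unbounded Case}

This section only serves to show that the hypotheses of Theorem~\ref{thm:main} cannot be relaxed as described in Result~\ref{res:example}. The light rays in the example will be the trajectories of a particle on a line, so we begin with mechanics.

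\begin{defin}[force]
A \textit{force of duration $b>0$} is a smooth function $F(u,x)$ with compact support in $(0,b)\times\R$. We denote by $\Phi_F:\R^2\to\R^2$ the diffeomorphism $(x(0),\dot x(0))\mapsto(x(b),\dot x(b))$ defined by the equation $\ddot x=F(u,x)$. We let $G$ be the closure of the set of all $\Phi_F$ under $\mathcal C^1$ convergence on compact sets.
\end{defin}

Applying one force after another composes the corresponding maps. Composition is continuous in the topology above, so $G$ is closed under composition.

\begin{lem}\label{lem:inverse}
For every force $F$ we have $\Phi_F^{-1}\in G$.
\end{lem}

\begin{proof}
Put $D_s(x,y)=(x+sy,y)$ and $K_f(x,y)=(x,y+f(x))$. The zero force shows that $D_s\in G$ for $s>0$.

Let $f$ be smooth with compact support, and let $\chi$ be a bump function in $(0,1)$ with integral $1$. In the time $\sigma=u/\varepsilon$, the force $\varepsilon^{-1}\chi(u/\varepsilon)f(x)$ of duration $\varepsilon$ gives the system
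$$dx/d\sigma=\varepsilon y,\qquad dy/d\sigma=\chi(\sigma)f(x).$$
Its time-one map depends smoothly on $\varepsilon$ and equals $K_f$ at $\varepsilon=0$. So $K_f\in G$, and by cutting off this holds for every smooth $f$.

For $s>0$ and $f(x)=-2x/s$, the linear map $D_sK_f$ has trace $0$ and determinant $1$. Hence $(D_sK_f)^4=\id$, and $D_{-s}=K_f(D_sK_f)^3\in G$.

Now let $F$ have duration $b$, put $\delta=b/N$, and apply the maps
$$K_{-\delta F(k\delta,\cdot)}\circ D_{-\delta}\in G$$
successively for $k=N,N-1,\dots,1$. This is the semi-implicit Euler method for $\ddot x=F$, run backwards from $b$ to $0$. Each step agrees with the exact flow up to $O(\delta^2)$, so the composition converges locally uniformly to $\Phi_F^{-1}$ as $N\to\infty$ \cite[Section II.3]{HNW}. Its derivative is computed by the same method applied to the equation together with its linearization, and so converges as well.
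\end{proof}

\begin{lem}\label{lem:focus}
Let $n\in\N$. Every force $F$ can be followed by a force of duration at least $1$, at the end of which all solutions with $x(0)=0$ and $|\dot x(0)|\leq n$ are at $x=0$.
\end{lem}

\begin{proof}
Let $W=(-n-1,n+1)$. We have $D_1\Phi_F^{-1}\in G$ and $D_1(0,w)=(w,w)$. So there is a force $F_1$ such that
$$\Phi_{F_1}\Phi_F(0,w)=(\xi(w),\eta(w))$$
satisfies $\xi'>0$ and $\eta'>0$ on $W$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ for $s\leq\frac14$ and to $1$ for $s\geq\frac34$, and set
$$Y(s,w)=(1-\chi(s))\big(\xi(w)+s\eta(w)\big)+\chi(s)(1-s)w.$$
On $(0,1)\times W$ we have $\partial_wY>0$, so $(s,w)\mapsto(s,Y(s,w))$ maps this set diffeomorphically onto an open subset of $(0,1)\times\R$. Choose a smooth function $\beta$ with compact support in $W$ and $\beta=1$ on $[-n,n]$. Define
$$F_2(s,Y(s,w))=\beta(w)\,\partial_s^2Y(s,w),$$
and $F_2=0$ elsewhere. Since $\partial_s^2Y=0$ for $s\notin[\frac14,\frac34]$, this is a force of duration $1$. For $|w|\leq n$, the function $Y(\cdot,w)$ solves $\ddot x=F_2$ with initial data $(\xi(w),\eta(w))$, and $Y(1,w)=0$. So it suffices to follow $F$ by $F_1$ and then $F_2$.
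\end{proof}

\begin{thm}\label{thm:example}
There is a globally hyperbolic metric on $\R^3$ with Cauchy surface $\R^2$ which is observer-refocusing with respect to a point $p$ and a timelike curve $\gamma$. After a conformal change, there are a lightsphere $L$ at $p$ and a number $T>0$ such that every $\alpha_v$, $v\in L$, meets $\gamma$ at a parameter in $(0,T]$.
\end{thm}

\begin{proof}
Start with the zero force and apply Lemma~\ref{lem:focus} for $n=1,2,\dots$ in turn. This yields a smooth function $F$ on $\R^2$, with compact support in each strip $|u|\leq N$, and times $0<u_1<u_2<\cdots$ with the following property. If $x_w$ solves $\ddot x=F(u,x)$ with $x_w(0)=0$ and $\dot x_w(0)=w$, then $x_w(u_n)=0$ whenever $|w|\leq n$.

Choose a smooth function $P(u,x)$ with $\partial_xP=-F$. It is bounded in $x$, locally uniformly in $u$, so after subtracting a function of $u$ we may assume $P\leq0$. On $\R^3$ with coordinates $(u,z,x)$ put
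$$g=g_0-2P\,du^2,\qquad g_0=dx^2-2\,du\,dz.$$
Here $g_0$ is the Minkowski metric, and the Lorentzian metric $g$ satisfies $g\geq g_0$. Hence every $g$-causal curve is $g_0$-causal, and every $g_0$-spacelike plane is $g$-spacelike. With the time-orientation inherited from $g_0$, the function $\T=u+z$ is therefore a Cauchy temporal function for $g$. Its level sets are planes.

Let $p$ be the origin. The geodesic equations include $\ddot u=0$ and $\ddot x=F\dot u^2$. So one light ray from $p$ is the positive $z$-axis, and the others are the curves $u\mapsto(u,z_w(u),x_w(u))$, $w\in\R$, where
$$z_w(u)=\int_0^u\Big(\tfrac12\dot x_w(\sigma)^2-P(\sigma,x_w(\sigma))\Big)\,d\sigma.$$
For $|w|\leq n$ we get
$$\partial_wz_w(u_n)=\int_0^{u_n}\big(\dot x_w\,\partial_w\dot x_w+\ddot x_w\,\partial_wx_w\big)\,d\sigma=\big[\dot x_w\,\partial_wx_w\big]_0^{u_n}=0.$$
Thus all light rays with $|w|\leq n$ pass through one point $q_n$.

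The distinct light rays $w=0$ and $w=1$ both pass through $p,q_1,q_2,\dots$. Switching from one to the other at $q_1,q_3,\dots$ creates corners, so (F3) gives $q_2\in I^+(p)$ and $q_{2k+2}\in I^+(q_{2k})$ for $k\geq1$. The open set $I^-(q_2)$ contains $p$, so it also contains a point $q_0$ of the positive $z$-axis. Take a short timelike segment through each of $q_0,q_2,q_4,\dots$, join consecutive segments by timelike curves, and round off the corners. The resulting timelike curve $\gamma$ meets every light ray from $p$ at a positive parameter.

For the last claim, fix a lightsphere $L$. By compactness of $L$, for each integer $k\geq0$ there is $m_k>0$ such that every $\alpha_v$, $v\in L$, reaches $\T=k+1$ by parameter $m_k$. Choose a smooth function $\omega>0$ on $\R$ with $\omega\leq2^{-k}/m_k$ on $[k,k+1]$ for all $k\geq0$. The metric $\omega(\T)g$ has the same Cauchy surfaces, timelike curves and unparametrized light rays as $g$. Along the light ray with initial velocity $v\in L$, its affine parameter is
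$$\frac1{\omega(0)}\int_0^t\omega\big(\T(\alpha_v(\sigma))\big)\,d\sigma\ \leq\ \frac1{\omega(0)}\sum_{k\geq0}2^{-k}.$$
So we may take $T=2/\omega(0)$.
\end{proof}

\begin{rem}
The example shows that a conformal change to a complete metric need not preserve a uniform bound on the affine parameter. By Corollary~\ref{cor:observer}, it also has no compact observer that sees all light rays from a point, which answers the Lorentzian question in \cite[Remark 4.17]{Bauermeister2025}. It is not a Riemannian product, and it says nothing about whether return times on $Z^x$ manifolds are bounded \cite[Question 7.71]{Besse}.
\end{rem}

\appendix
\section*{Appendix}
\setcounter{thm}{0}
\renewcommand{\thesection}{A}

Here is the Riemannian form of the counting argument. Taking $Q=\{y\}$ gives Corollary~\ref{cor:Z} without any Lorentzian geometry.

\begin{thm}
Let $(M,h)$ be a complete Riemannian manifold with $\dim M\geq2$, let $x\in M$, and let $Q\subset M$ be countable. If every unit-speed geodesic from $x$ meets $Q$ during $(0,T]$, then $d(x,\cdot)\leq T$ on $M$. Moreover, $M$ is compact and $\pi_1(M)$ is finite.
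\end{thm}

\begin{proof}
Let $R>T$ and $B=\{z\in M\mid d(x,z)=R\}$. Each point of $B$ is the end of a minimizing geodesic from $x$, and this geodesic has a point of $Q$ in its interior. Two such geodesics with a common interior point coincide, since otherwise switching from one to the other would give a minimizing curve with a corner. Hence $B$ is countable, and $M\setminus B$ is connected by (F4). On $M\setminus B$ the function $d(x,\cdot)$ takes the value $0$ and omits the value $R$, so it is less than $R$. Thus $d(x,\cdot)\leq R$ on $M$ for every $R>T$, and $M$ is compact by the Hopf--Rinow theorem. The same argument applies to the universal cover and the preimage of $Q$, which is countable. So the universal cover is compact and $\pi_1(M)$ is finite.
\end{proof}

\end{document}
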